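\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}[1]{\bar P_{e,#1,W}(R)}

\begin{document}

\title{A Short Proof of Universal Decoding\\ Relative to a Family of Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}
\textit{Fix a random coding prior and a family of decoding metrics, and let the channel be arbitrary. Elkayam and Feder showed that their Generalized Minimum Error Test competes with every metric of the family when its redundancy $K_n$ is subexponential, and that subexponentially many metrics can be merged over a normal prior. We prove both theorems by comparing the error events of two decoders directly. The first follows from Markov's inequality by looking at the first codeword that falls in a suitable set. The second follows from one union bound, taken over the metrics rather than over the codewords, and holds for every prior. No dithering, clipping, or separate estimate of the two error probabilities is needed. The average error probability grows by a factor of at most $K_n$, and at most the number of metrics. Both factors are attained.}

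\section{Introduction}

A metric decoder scores each codeword against the received word and outputs the one with the highest score. The best score is the likelihood, which a receiver that does not know the channel cannot compute. Universal decoding asks for one rule that does almost as well as the best rule in a given family.

Such rules were found by Goppa \cite{goppa} for memoryless channels and by Ziv \cite{ziv} for finite state channels. Feder and Lapidoth \cite{fl} treated general families under a uniform prior, merging finitely many decoders by interleaving their rankings. Merhav \cite{merhav} let the channel be arbitrary and took a family of metrics as the benchmark.

In Merhav's framework, Elkayam and Feder \cite{ef14} introduced the \emph{Generalized Minimum Error Test} (GMET), which scores a word by its smallest pairwise error probability over the family. Their Theorem~1 bounds the loss of the GMET by a redundancy $K_n$. Its proof applies Markov's inequality to the pairwise error. It then passes to the block error through a two-sided estimate, made of the clipped union bound and Shulman's lower bound \cite{shulman}. Their Theorem~2 deduces that a finite family can be merged if the prior is \emph{normal}, a condition that they verify through a theory of rate functions.

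The closest later work is \cite{ef26}, which removes normality. It starts from the exact uniformity of a dithered pairwise error probability \cite{pep}, and transfers this to the undithered one. It then clips the metric, integrates the clipped reciprocal, and applies Markov's inequality. For a family indexed by $\Theta_n$, this gives a pairwise bound with a factor $|\Theta_n|(1+n^2)$ and a floor $e^{-n^2}$. The block error is again reached through a two-sided estimate, as it also is in \cite{mimo}.

In this paper we prove both theorems of \cite{ef14}, for the original GMET, without estimating either block error probability. For Theorem~\ref{thm:main}, one set contains all the words that cause an error for either decoder. The first competitor to fall in this set defeats the reference decoder with probability at least $1/K_n$. For Theorem~\ref{thm:merge}, an error of the GMET implies one of $|\Theta_n|$ events, none of which is more likely than an error of the reference decoder. This second proof uses neither Theorem~\ref{thm:main} nor any moment.

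The elementary tools are not new. The Markov step is that of \cite{merhav,ef14}; it takes one line there, and we keep it. The first-competitor step amounts to the bound $\max\{1,a/p\}$ on the ratio of $1-(1-a)^N$ to $1-(1-p)^N$. Feder and Lapidoth \cite{fl} used this bound, and obtained the factor $|\Theta_n|$ for uniform priors. Lemma~\ref{lem:level} is the validity of a $p$-value, and a union bound over $p$-values is Bonferroni's method (see \cite{vw}). The text of \cite{ef26} also points to a remark on the role of its clip, which we were unable to consult, so we claim no priority for the pairwise bound with constant $|\Theta_n|$. What we offer is the shorter route to the theorems. No cited result is used in the proofs.

\section{Notation}

Words are written $\bx\in\cX^n$ and $\by\in\cY^n$, and random words are written in capitals. The alphabets are arbitrary measurable spaces. Logarithms are to base 2, and $1/0=\infty$. A positive sequence is \textbf{subexponential} if it is $2^{o(n)}$. All metrics are assumed measurable, including the GMET below, for which this is automatic if the family or the alphabets are countable.

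\section{Preliminaries}

A \textbf{random code} consists of $M=2^{nR}\ge2$ words drawn independently from a prior $Q=Q_n$. A uniformly chosen codeword $\bX$ is sent over a channel $W$, and $\bY$ is received. The other $M-1$ codewords are the \textbf{competitors}. They are i.i.d.\ with law $Q$ and independent of $(\bX,\bY)$. We write $h(S)$ for the probability that some competitor falls in $S\subset\cX^n$. It equals $1-(1-Q(S))^{M-1}$, so it is an increasing function of $Q(S)$.

\begin{definition}
A \textbf{metric} is a function $m:\cX^n\times\cY^n\to[-\infty,\infty]$. The words that \textbf{beat} $\bx$ under $m$, given $\by$, form the set
\[
B_m(\bx,\by)=\{\bx':m(\bx',\by)\ge m(\bx,\by)\}.
\]
The \textbf{pairwise error probability} and the \textbf{average error probability} are
\begin{equation}\label{eq:pe}
p_m(\bx,\by)=Q\big(B_m(\bx,\by)\big),\qquad
\Pe{m}=\E\,h\big(B_m(\bX,\bY)\big).
\end{equation}
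\end{definition}

\begin{remark}
Ties count as errors, as in \cite{merhav,ef14}. Breaking them uniformly lowers an error probability by a factor of at most 2, so it does not affect optimality.
\end{remark}

\begin{definition}
Let $\{m_\theta:\theta\in\Theta_n\}$ be a family of metrics. A sequence of metrics $u_n$, independent of the channel, is \textbf{optimal} for the family if, for every sequence of channels,
\[
\Pe{u_n}\le 2^{o(n)}\inf_{\theta\in\Theta_n}\Pe{m_\theta}.
\]
\end{definition}

We need one lemma, and Theorem~\ref{thm:main} does not use it.

\begin{lemma}\label{lem:level}
For every $m$, $\by$ and $t\ge0$, the set $S=\{\bx:p_m(\bx,\by)\le t\}$ has $Q(S)\le t$.
\end{lemma}

\begin{proof}
Assume that $S$ is not empty. If some $\bx$ has the lowest score in $S$, then $S\subset B_m(\bx,\by)$, a set of mass at most $t$. Otherwise take $\bx_k\in S$ whose scores decrease to the infimum over $S$. The sets $B_m(\bx_k,\by)$ increase, cover $S$, and each has mass at most $t$.
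\end{proof}

\section{The generalized minimum error test}

\begin{definition}[\cite{ef14}]
Write $p_\theta=p_{m_\theta}$ and $p_*=\inf_{\theta\in\Theta_n}p_\theta$. The \textbf{GMET} and its \textbf{redundancy} are
\[
U_n(\bx,\by)=-\frac1n\log p_*(\bx,\by),\qquad
K_n=\sup_{\by}\E_Q\,\frac{1}{p_*(\bX,\by)}.
\]
\end{definition}

The following is Theorem~1 of \cite{ef14}. The argument there gives $2K_n$ in place of $K_n$ in the second inequality.

\begin{theorem}\label{thm:main}
Let $K_n<\infty$. For all $\theta\in\Theta_n$, all $\bx,\by$, every channel and every rate,
\begin{equation}\label{eq:main}
p_{U_n}(\bx,\by)\le K_n\,p_\theta(\bx,\by),\qquad
\Pe{U_n}\le K_n\,\Pe{m_\theta}.
\end{equation}
Hence $U_n$ is optimal whenever $K_n$ is subexponential.
\end{theorem}

\begin{proof}
Fix $\theta,\bx,\by$, and put
\[
p=p_\theta(\bx,\by),\qquad A=\{\bx':p_*(\bx',\by)\le p\},\qquad a=Q(A).
\]
If $\bx'$ beats $\bx$ under $U_n$, then $p_*(\bx',\by)\le p_*(\bx,\by)\le p$. If it beats $\bx$ under $m_\theta$, then $p_*(\bx',\by)\le p_\theta(\bx',\by)\le p$. So $A$ contains both $B_{U_n}=B_{U_n}(\bx,\by)$ and $B_{m_\theta}=B_{m_\theta}(\bx,\by)$. Since $K_n<\infty$, we have $p_*>0$ and $\mathbf 1_A\le p/p_*$ almost everywhere under $Q$. Therefore
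\begin{equation}\label{eq:mass}
p\le a\le K_n\,p,
\end{equation}
and $p_{U_n}(\bx,\by)\le a$ gives the first inequality. Now sum over the position of the first competitor that falls in the set:
\begin{equation}\label{eq:first}
h(B_{U_n})\le h(A)=\sum_{j=0}^{M-2}(1-a)^j\,a\;\le\;K_n\sum_{j=0}^{M-2}(1-p)^j\,p=K_n\,h(B_{m_\theta}).
\end{equation}
Averaging over $(\bx,\by)$ gives the second inequality.
\end{proof}

\subsection{The merged decoder}

As in \cite{ef14}, the prior is \textbf{normal} if there is a sequence $\lambda_n\to0$ such that $\E_Q[1/p_m(\bX,\by)]\le2^{n\lambda_n}$ for all $m$ and $\by$. The next statement contains Theorem~2 of \cite{ef14}, where both parts assume a normal prior.

\begin{theorem}\label{thm:merge}
Let $\Theta_n$ be finite.
\begin{enumerate}
\item For every prior, both inequalities in \eqref{eq:main} hold with $|\Theta_n|$ in place of $K_n$. Hence $U_n$ is optimal whenever $|\Theta_n|$ is subexponential.
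\item If the prior is normal, then $K_n\le|\Theta_n|\,2^{o(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Fix $\theta,\bx,\by$ and put $p=p_\theta(\bx,\by)$. A word $\bx'$ that beats $\bx$ under $U_n$ has $\min_\tau p_\tau(\bx',\by)\le p$, so it lies in one of the sets
\[
A_\tau=\{\bx':p_\tau(\bx',\by)\le p\},\qquad\tau\in\Theta_n.
\]
By Lemma~\ref{lem:level}, $Q(A_\tau)\le p=Q(B_{m_\theta})$. The competitors are therefore no more likely to hit $A_\tau$ than to hit $B_{m_\theta}$, and
\[
h(B_{U_n})\le\sum_{\tau\in\Theta_n}h(A_\tau)\le|\Theta_n|\,h(B_{m_\theta}).
\]
Taking $M=2$ gives the first inequality, and averaging over $(\bx,\by)$ gives the second.

2) Take expectations in $1/p_*\le\sum_\tau1/p_\tau$.
\end{proof}

Both theorems are now proved. The rest of the paper records consequences.

\subsection{Conditions for universal decoding}

The proof of Theorem~\ref{thm:main} uses $K_n$ only through \eqref{eq:mass}. This shows that no metric has a better worst-case pairwise guarantee than the GMET. An asymptotic minimax property of the clipped metric appears in \cite{ef26}.

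\begin{proposition}
Let $C<\infty$, and suppose that some metric $u$ satisfies $p_u(\bx,\by)\le C\,p_\theta(\bx,\by)$ for all $\theta,\bx,\by$. Then \eqref{eq:main} holds with $C$ in place of $K_n$.
\end{proposition}

\begin{proof}
We have $p_u\le Cp_*$, so $A\subset\{\bx':p_u(\bx',\by)\le Cp\}$. Lemma~\ref{lem:level} gives $a\le Cp$, which replaces the upper bound in \eqref{eq:mass}.
\end{proof}

\section{Examples}

\subsection{A prior that is not normal}

Let $Q$ be i.i.d.\ Gaussian, and let the family contain the correlation metric $m(\bx,\by)=\langle\bx,\by\rangle$. For $\by\ne0$ the variable $p_m(\bX,\by)$ is uniform on $[0,1]$, so $K_n=\infty$. This divergence is the reason for the clip in \cite{ef26}. Theorem~\ref{thm:merge} applies to any such finite family with the GMET unchanged.

\subsection{Constant type and finite state metrics}

Suppose that for each $\by$ the input space splits into at most $T$ cells, on each of which all the metrics are constant, as in \cite{merhav}. Then $p_*(\bx,\by)$ is at least the mass of the cell of $\bx$, so $K_n\le T$. Also, the redundancy of a finite union of families is at most the sum of their redundancies.

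Now take finite alphabets and the metrics $\sum_i q(s_i,x_i,y_i)$ of \cite{ef14}, where $s_i=g(s_{i-1},x_i,y_i)\in\cS_n$ and $s_0$ is fixed. Put $d=|\cS_n||\cX||\cY|$. There are $|\cS_n|^d$ choices of $g$. For each of them, the counts of the triples $(s_i,x_i,y_i)$ define at most $(n+1)^d$ cells. Thus
\[
K_n\le\big(|\cS_n|(n+1)\big)^d
\]
for every prior, and the GMET is optimal when $|\cS_n|=o(n/\log n)$. A single state gives the memoryless metrics.

\subsection{The constants are attained}

Let $\cX^n=\cY^n=\Theta_n$ be an abelian group of order $N$, let $Q$ be uniform, and let $m_\theta(\bx,\by)=\mathbf 1\{\by=\bx+\theta\}$. Then $p_*\equiv1/N$, so $U_n$ is constant and $K_n=|\Theta_n|=N$. With $M=2$ and the channel $\bY=\bX+\theta$, the metric $m_\theta$ has error probability $1/N$ and the GMET has error probability $1$. So neither $K_n$ in Theorem~\ref{thm:main} nor $|\Theta_n|$ in Theorem~\ref{thm:merge} can be lowered.

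\section{Summary and conclusions}

The redundancy theorem for the GMET reduces to \eqref{eq:mass} and \eqref{eq:first}, and the merging theorem reduces to one union bound. Together they give
\[
\Pe{U_n}\le\min\{K_n,|\Theta_n|\}\,\inf_{\theta\in\Theta_n}\Pe{m_\theta}
\]
whenever the minimum is finite, for every prior, channel, rate and blocklength. The block error comparisons use full independence of the codewords, which is the model of \cite{ef14}. They do not cover the pairwise independent ensembles that \cite{merhav} also allows.

\end{document}
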